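\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\newcommand{\cita}{\scshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\dil}{\theta}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NoNumberTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[One rectangle forces large entropy]
{One rectangle forces large entropy in hyperelliptic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\cita Boissy} and {\cita Lanneau} showed that the least dilatation of a
pseudo-{\cita Anosov} homeomorphism in a hyperelliptic component of genus $g$
lies strictly between $\sqrt2$ and $\sqrt2+4/\sqrt2^{\,g}$. We give a short
proof of both inequalities, without {\cita Rauzy-Veech} induction or transition
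matrices.

The lower bound comes from one rectangle centred at a {\cita Weierstrass} point.
The upper bound comes from explicit polygons with vertices on hyperbolas.
\end{abstract}

\maketitle

\section{Introduction}

A closed orbit of the {\cita Teichm\"uller} flow is a translation surface together
with an affine pseudo-{\cita Anosov} homeomorphism $\phi$. Its length is the
logarithm of the dilatation $\dil(\phi)$. Closed orbits can be very short when the
genus is large, but this never happens in the hyperelliptic components of the
strata. The purpose of this paper is to give an elementary proof of the
following result of~\cite{BL12}.

\begin{NoNumberTheorem}[{\cita Boissy \& Lanneau}]
For each hyperelliptic component $\mathcal C^{hyp}$ of genus $g\geq1$, the least
dilatation $\delta(\mathcal C^{hyp})$ of an affine pseudo-{\cita Anosov}
homeomorphism of a surface in $\mathcal C^{hyp}$ satisfies
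$$
\sqrt2<\delta(\mathcal C^{hyp})<\sqrt2+\frac{4}{\sqrt2^{\,g}}.
$$
\end{NoNumberTheorem}

\subsection*{Minimisation problem}
In a given genus only finitely many dilatations lie below any given
bound~\cite{AY,Ivanov}, so least dilatations are attained.
{\cita Penner}~\cite{Penner} found that the logarithm of the least dilatation in
genus $g$ is of order $1/g$. {\cita Farb}~\cite{Farb} asked what happens when the
singularities are prescribed, and the theorem above answers this for one family
of components.

\subsection*{Hyperelliptic components}
Let $X$ be a hyperelliptic {\cita Riemann} surface of genus $g$, with involution
$\tau$, and let $\omega\neq0$ be a holomorphic $1$-form on $X$. Following
{\cita Kontsevich \& Zorich}~\cite{KZ}, $(X,\omega)$ lies in $\HA^{hyp}(2g-2)$ if
$\omega$ has one zero, and in $\HA^{hyp}(g-1,g-1)$ if it has two zeroes exchanged
by $\tau$. (In genus one the zeroes are marked points.) Since the minimum is
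attained, the theorem follows from the next two statements.

\begin{Theorem}\label{theo:lower}
Every affine pseudo-{\cita Anosov} homeomorphism of a surface in a hyperelliptic
component has dilatation greater than $\sqrt2$.
\end{Theorem}

\begin{Theorem}\label{theo:upper}
Each hyperelliptic component of genus $g\geq1$ contains a surface with an affine
pseudo-{\cita Anosov} homeomorphism of dilatation less than
$\sqrt2+4/\sqrt2^{\,g}$. In $\HA^{hyp}(2g-2)$, for $g\geq2$, the dilatation can be
taken less than $\sqrt2+2^{1-g}$.
\end{Theorem}

The last sentence recovers the sharper estimate given in a later version
of~\cite{BL12}.

\subsection*{Quadratic differentials}
We derive Theorem~\ref{theo:lower} from a statement about quadratic differentials
on the sphere. By a \emph{pole} we mean a cone point of angle $\pi$.

\begin{Theorem}\label{theo:sphere}
Let $S$ be a flat sphere whose cone points, with at most one exception, are poles.
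Then every affine pseudo-{\cita Anosov} homeomorphism $f$ of $S$ satisfies
$\dil(f)>\sqrt2$.
\end{Theorem}

\subsection*{Earlier proofs}
The proof in~\cite{BL12} passes to the sphere, finds a fixed point there, and
squares the map so that it fixes a separatrix. We keep this opening. The main work
of~\cite{BL12} comes afterwards. The square is coded, by a theorem of
{\cita Veech}~\cite{Veech82}, as a loop in a {\cita Rauzy} diagram. Two families of
diagrams are then described, with their labeled coverings, and a study of their
paths gives a {\cita Perron-Frobenius} estimate. Here all of this is replaced by
one application of the {\cita Gauss-Bonnet} formula.

{\cita Boissy \& Lanneau} later computed $\delta(\mathcal C^{hyp})$
exactly~\cite{BL22}, using an extension of the {\cita Rauzy-Veech} construction.
We do not reprove that finer result. These are the only two proofs of the theorem
that we know of.

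\subsection*{Outline of the proof}
\begin{enumerate}
\item[1.] The map descends to a map $f$ of the sphere $X/\tau$, which has a single
zero (Section~\ref{sec:reduction}). By the {\cita Lefschetz} formula, $f$ fixes a
regular point $p$.
\item[2.] A simple closed curve made of leaves through $p$ has one side free of
zeroes. On that side we find a rectangle with a corner at $p$, a pole at its
centre, and no other cone point (Proposition~\ref{prop:rectangle}).
\item[3.] If $\dil^2\leq2$, then $f^2$ sends the centre to another point of the
rectangle, which is absurd (Section~\ref{sec:end}).
\item[4.] For the upper bound we write down polygons on which a hyperbolic matrix
has the same effect as twisting one or two cylinders
(Appendix~\ref{app:examples}).
\end{enumerate}

\subsection*{Related work}
Rectangles free of singularities are a classical tool. See
{\cita Delecroix \& Ulcigrai}~\cite{DU} for their use in hyperelliptic components.
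The {\cita Lefschetz} formula was applied to least dilatations by
{\cita Lanneau \& Thiffeault}~\cite{LT}. Theorem~\ref{theo:sphere} resembles
{\cita Blokh}'s bound $\frac12\log2$ for the entropy of a transitive interval
map~\cite{Blokh}, and {\cita Hall}~\cite{Hall} obtained from unimodal maps a family
of homeomorphisms to which it applies.

Our examples have the same dilatations as those of~\cite{BL12}; what differs is
the construction. Gluing two copies of a polygon and twisting cylinders goes back
to {\cita Veech}~\cite{Veech89}. {\cita Hooper}~\cite{Hooper} used polygons
inscribed in a hyperbola to build surfaces of infinite genus.

\section{Background}

\subsection{Flat surfaces and pseudo-{\cita Anosov} homeomorphisms}
A \emph{flat surface} is a closed surface with a Euclidean structure whose changes
of charts are $\zeta\mapsto\pm\zeta+\mathrm{const}$, away from finitely many cone
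points with angles in $\pi\Z_{>0}$. Points of angle $2\pi$ are called
\emph{regular} and are not counted as cone points. When all the signs are $+$, we
have a translation surface.

Homeomorphisms preserve orientation. An affine homeomorphism is
pseudo-{\cita Anosov} if its derivative is hyperbolic. After a linear change of
all the charts, which we always make, the derivative is
$\pm\mathrm{diag}(\dil,\dil^{-1})$, where $\dil>1$ is the dilatation. We need two
standard facts about such a map.

\begin{enumerate}
\item[(a)] A horizontal or vertical half-leaf that meets no cone point is
dense~\cite[Expos\'e~9]{FLP}. (If there are poles, apply this on the orientation
double cover.)
\item[(b)] Fixed points are isolated. A fixed point of angle $k\pi$ has index $1-k$
if its $k$ horizontal prongs are fixed, and index $1$ otherwise
(see~\cite{JG,LT}). In particular every index is at most $1$, and a fixed pole has
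index $0$.
\end{enumerate}

\subsection{Reduction to the sphere}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{theo:lower}, assuming Theorem~\ref{theo:sphere}]
Let $\phi$ be the homeomorphism of $(X,\omega)$. If $g=1$, then $\dil+\dil^{-1}$ is
an integer greater than $2$, so $\dil\geq(3+\sqrt5)/2$.

Let $g\geq2$. Since $\tau^*\omega=-\omega$, the map $\phi\tau\phi^{-1}$ is affine
with derivative $-\mathrm{Id}$. It is therefore a holomorphic involution, and it
has $2g+2$ fixed points. Such an involution is unique~\cite[III.7]{FK}, so
$\phi\tau\phi^{-1}=\tau$. Thus $\phi$ descends to the flat sphere $X/\tau$, with
the same dilatation. The zeroes of $\omega$ project to a single point. The other
cone points are the images of the regular fixed points of $\tau$, so they are
poles, and Theorem~\ref{theo:sphere} applies.
\end{proof}

\begin{Remark}
For $g\geq2$ the same argument works for any $\tau$-invariant quadratic
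differential on $X$, with at most simple poles, whose zeroes form one $\tau$-orbit.
This includes the components of quadratic differentials treated in~\cite{BL12}.
\end{Remark}

\section{Minimal dilatations on a sphere with one zero}

In this section $S$ is a flat sphere, $z$ is one of its cone points, and all the
other cone points are poles.

\subsection{A key proposition}

\begin{Proposition}\label{prop:rectangle}
Let $p\in S$ be a regular point whose four horizontal and vertical half-leaves
avoid the cone points and are dense. Then there are a rectangle
$R=[0,2x]\times[0,2y]$ and a continuous map $\iota:R\to S$ such that
\begin{enumerate}
\item $\iota(0,0)=p$, and $\iota(x,y)$ is a pole;
\item on $R\setminus\{(x,y)\}$, the map $\iota$ is a local isometry into the regular
part of $S$, and it respects the horizontal and vertical directions.
\end{enumerate}
\end{Proposition}

\begin{proof}
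Let $H$ be a horizontal half-leaf from $p$, and let $V$ be the whole vertical leaf
through $p$. Being dense, neither closes up, so neither meets itself. Call
\emph{bigon} a closed disc in $S\setminus\{z\}$ bounded by an arc of $H$ and an arc
of $V$, with one of its two corners at $p$. The angle at each corner is $\pi/2$ or
$3\pi/2$.

\smallskip
\emph{There is a bigon.} Fix an initial segment of $H$, and follow $V$ from $p$
until it first returns to this segment, at a point $r$. The two arcs from $p$ to
$r$ form a {\cita Jordan} curve. One of the two discs it bounds does not contain
$z$.

\smallskip
\emph{There is a bigon with two right angles.} Suppose that a corner has angle
$3\pi/2$; if both do, choose $p$. Extend the vertical side beyond this corner. The
extension enters the bigon, and by density it must reach the boundary again. Since
$V$ does not meet itself, it first does so at an interior point $r'$ of the
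horizontal side. This cuts the bigon into two discs. Keep the one adjacent to the
arc of $H$ from $p$ to $r'$. The rest of its boundary is the arc of $V$ from $p$ to
$r'$, so it is a bigon, and its angle at $r'$ is $\pi/2$. Its angle at $p$ is also
$\pi/2$: either it was so already, or the extension has split the angle $3\pi/2$
into $\pi/2$, next to $H$, and $\pi$.

\smallskip
\emph{Such a bigon $B$ is a folded rectangle.} If $B$ contains $m$ poles, the
{\cita Gauss-Bonnet} formula gives $m\pi+\frac\pi2+\frac\pi2=2\pi$, so $m=1$. The
double cover $R$ of $B$ branched at this pole is a flat disc with no cone point,
four straight sides and four right angles. Hence it is a Euclidean rectangle: its
developing map is an immersion that takes $\partial R$ once around a rectangle,
and so is an embedding. The deck involution is an orientation preserving isometry
of $R$, so its fixed point is the centre. Take for $\iota$ the covering map, with
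the origin at a corner above $p$.
\end{proof}

\subsection{The lower bound}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{theo:sphere}]
By the {\cita Lefschetz} formula, the indices of the fixed points of $f$ add up to
$2$. By~(b), the poles contribute nothing and $z$ contributes at most $1$. So $f$
fixes a regular point $p$.

The derivative of $f^2$ at $p$ is $\mathrm{diag}(\dil^2,\dil^{-2})$. Thus $f^2$
preserves each of the four half-leaves from $p$ and multiplies lengths along it by
$\dil^{\pm2}$. None of them meets a cone point, because the first one met would be
fixed by $f^2$. By~(a) they are dense. Let $\iota:[0,2x]\times[0,2y]\to S$ be given
by Proposition~\ref{prop:rectangle}.

Suppose that $\dil^2\leq2$. Then the segment from the origin to
$(\dil^2x,\dil^{-2}y)$ lies in the rectangle and misses its centre. The two
straight paths
$$
t\longmapsto f^2\bigl(\iota(tx,ty)\bigr)
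\qquad\textrm{and}\qquad
t\longmapsto \iota(t\dil^2x,\,t\dil^{-2}y),\qquad 0\leq t\leq1,
$$
leave $p$ with the same velocity, and the second contains only regular points.
So they coincide. But the first ends at a pole, since $f^2$ maps poles to poles.
This contradiction shows that $\dil>\sqrt2$.
\end{proof}

\begin{Remark}
If the sphere has two zeroes, the {\cita Jordan} curve may separate them. The
theorem then fails: there are examples in~\cite{BL12} with dilatations tending
to~$1$.
\end{Remark}

\appendix

\section{Examples in hyperelliptic components}\label{app:examples}

We now prove Theorem~\ref{theo:upper}. For $g=1$, the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on $\R^2/\Z^2$
with dilatation $(3+\sqrt5)/2<3\sqrt2$. It fixes $0$ and exchanges the two points
$\pm(\frac15,\frac25)$, which settles both components. From now on $g\geq2$.

\subsection{Polygons and twists}
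Given a polygon $P\subset\R^2$ with $n$ sides, let $X(P)$ be the translation
surface made from disjoint copies of $P$ and $-P$ by gluing each side $e$ to $-e$.
Its quotient by the involution $v\mapsto-v$ is $P$ with every side folded at its
midpoint. This is a sphere on which the $n$ midpoints become poles and all the
vertices become one point. Therefore $X(P)$ lies in $\HA^{hyp}(2g-2)$ if $n=2g+1$,
and in $\HA^{hyp}(g-1,g-1)$ if $n=2g+2$.

Say that $P$ is a \emph{star} if its vertices turn once clockwise around the
origin, by steps of angle in $(0,\pi)$.

\begin{Lemma}\label{lm:twist}
Let $a,b_1,b_2,d$ be consecutive vertices of a star $P$, where $b_1=b_2$ may be a
single vertex. Assume that the clockwise angle from $a$ to $d$ is less than $\pi$,
and that $t=b_2-b_1$ is a nonnegative multiple of $s=d-a$. Let $k\geq1$ be an
integer, and suppose that replacing each $b_i$ by
$$
b_i'=b_i-k(s+t)
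$$
gives another star $P'$. Then $X(P')$ and $X(P)$ are isomorphic translation
surfaces.
\end{Lemma}

\begin{proof}
The points $b_i,b_i'$ lie in the open cone spanned by $a$ and $d$, on a line $L$
parallel to $s$. Write $b_1=\xi a+\eta d$ with $\xi,\eta>0$. The coefficient of $d$
in $b_1'$ is positive and at most $\eta-1$. Hence $\xi+\eta>1$, that is, the line
$ad$ separates $L$ from the origin. So the diagonal $ad$ cuts off from $P$ the
trapezoid (or triangle) $T=ab_1b_2d$, and from $P'$ the trapezoid
$T'=ab_1'b_2'd$, leaving the same polygon.

Glue $T$ to $-T$ along the sides $ab_1$ and $b_2d$. The result is a cylinder,
namely the strip between $ad$ and $L$ modulo translation by $s+t$. Its boundary is
divided at $a,d,b_1,b_2$ into the segments that remain to be glued. As
$b_i'\equiv b_i$ modulo $s+t$, the trapezoid $T'$ gives the same cylinder with the
same gluings.
\end{proof}

For $\dil>1$ put
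$$
h_j=(\dil^{j},\dil^{-j}),\qquad A=-\mathrm{diag}(\dil,\dil^{-1}),
\qquad\textrm{so that}\qquad Ah_j=-h_{j+1}.
$$
We shall choose $\dil$ and $P$ so that the lemma transforms $P$ into $AP$. Then
$A\cdot X(P)=X(AP)$ is isomorphic to $X(P)$, which therefore has an affine
pseudo-{\cita Anosov} homeomorphism of dilatation $\dil$. Two observations take
care of the routine checks.

\smallskip
\emph{Angles.} The $h_j$ turn clockwise in the first quadrant as $j$ increases.
For $j<i$, the clockwise angles from $h_i$ to $-h_j$ and from $-h_i$ to $h_j$ are
less than $\pi$. It follows that every polygon below is a star, and that the angle
condition holds in each use of the lemma.

\smallskip
\emph{Symmetry.} If $\alpha_{m-j}=\varepsilon\alpha_j$ for all $j$, with
$\varepsilon=\pm1$, then the second coordinate of $\sum\alpha_jh_j$ is
$\varepsilon\dil^{-m}$ times the first. So each of the relations \eqref{eq:one},
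\eqref{eq:even}, \eqref{eq:odd1} and \eqref{eq:odd2} holds as soon as it holds in
the first coordinate.

\smallskip
In each of the three equations for $\dil$ below, the left side is smaller than the
right side at $\sqrt2$ and larger near infinity. We always take a solution
$\dil>\sqrt2$.

\subsection{The component $\HA^{hyp}(2g-2)$}
Let $\dil^{2g-1}(\dil^2-2)=2\dil^2-1$. This says that
\begin{equation}\label{eq:one}
h_0+h_{2g+1}=2(h_2+h_{2g-1}).
\end{equation}
Consider the $(2g+1)$-gon
$$
P=(h_0,h_2,\dots,h_{2g},\,-h_1,-h_3,\dots,-h_{2g-1}).
$$
The polygon $AP$ is $P$ with $h_0$ replaced by $-h_{2g+1}$. By~\eqref{eq:one}, this
is the move of Lemma~\ref{lm:twist} with $a=-h_{2g-1}$, $d=h_2$ and $k=2$.
Moreover
$$
\dil-\sqrt2=\frac{\dil^2-2}{\dil+\sqrt2}<\frac{2\dil^{3-2g}}{2\sqrt2}
<2^{1-g}<\frac4{\sqrt2^{\,g}}.
$$

\subsection{The component $\HA^{hyp}(g-1,g-1)$}
For a constant $c>0$, let $u_j=h_j$ for even $j$ and $u_j=c\,h_j$ for odd $j$.
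Consider the $(2g+2)$-gon
$$
P=(u_0,u_1,\dots,u_{g+1},\,Au_0,Au_1,\dots,Au_{g-1}).
$$
Since $A^2u_j=u_{j+2}$, the polygon $AP$ is $P$ with $u_0,u_1$ replaced by
$Au_g,Au_{g+1}$.

\subsubsection*{Even genus}
We must pass from the consecutive vertices $(-ch_g,\ h_0,\ ch_1,\ h_2)$ to
$(-ch_g,\ -h_{g+1},\ -ch_{g+2},\ h_2)$. Let $c=\sqrt2$ and
$\dil^g(\dil-\sqrt2)=\sqrt2\,\dil-1$. This says that
\begin{equation}\label{eq:even}
h_0+h_{g+1}=c(h_1+h_g).
\end{equation}
So the lemma, with $a=-ch_g$, $d=ch_1$ and $k=1$, replaces $h_0$ by $-h_{g+1}$.
Applying $-cA$ to~\eqref{eq:even} gives $c(h_1+h_{g+2})=2(h_2+h_{g+1})$. So the
lemma, now with $a=-h_{g+1}$, $d=h_2$ and $k=2$, replaces $ch_1$ by $-ch_{g+2}$.
Moreover
$$
\dil-\sqrt2<\sqrt2\,\dil^{1-g}<\frac2{\sqrt2^{\,g}}.
$$

\subsubsection*{Odd genus}
Now $g\geq3$, and we must pass from $(-h_g,\ h_0,\ ch_1,\ h_2)$ to
$(-h_g,\ -ch_{g+1},\ -h_{g+2},\ h_2)$. Let
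$\dil^{2g}(\dil^2-2)=4\dil^g(\dil^2-1)-2\dil^2+1$, and define $c$ by
$$
c\,\dil=\frac{\dil^{g+2}-1}{\dil^g-1}=\dil^{g+2}-2\dil^g-2\dil^2+2.
$$
The second equality is the equation for $\dil$, rearranged. We claim that
\begin{align}
c(h_{g+1}-h_1)&=h_{g+2}-h_0,\label{eq:odd1}\\
c(h_{g+1}+h_1)&=3(h_0+h_{g+2})-4(h_2+h_g).\label{eq:odd2}
\end{align}
Indeed, in the first coordinate, the two expressions for $c\,\dil$ give
respectively \eqref{eq:odd1} and the difference of \eqref{eq:odd2} and
\eqref{eq:odd1}.

Put $s=h_2+h_g$ and $t=ch_1-h_0$. The two relations give
$$
t=ch_{g+1}-h_{g+2}=h_0+h_{g+2}-2s.
$$
By the last expression and the symmetry observation, $t$ is parallel to $s$. It is
a positive multiple of $s$ because $c\,\dil>1$. The same identities give
$$
h_0-2(s+t)=-ch_{g+1},\qquad ch_1-2(s+t)=-h_{g+2}.
$$
So the lemma, with $a=-h_g$, $d=h_2$ and $k=2$, transforms $P$ into $AP$. Finally
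$$
\dil-\sqrt2=\frac{\dil^2-2}{\dil+\sqrt2}<\frac{4\dil^{2-g}}{2\sqrt2}
<\frac{2\sqrt2}{\sqrt2^{\,g}}.
$$
This completes the proof of Theorem~\ref{theo:upper}. \qed

\end{document}
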